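\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pe}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{mainlemm}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmq}{Remark}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem{prop}{Property}[section]

\begin{document}

\title{A short proof of exponential shrinking of minimizers for 1D random Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Boritchev--Khanin theorem on exponential shrinking of minimizers for random Lagrangian systems on the circle, under the original hypotheses. One argument covers both kicked and white forcing. Its only action estimate compares a minimizer with a broken line made of two segments.
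\end{abstract}

\section{Introduction}

The long-time behaviour of the randomly forced Burgers equation on $S^1=\R/\Z$ is governed by the curves which minimize the action of the Lagrangian
\[
L^\omega(x,v,t)=\tfrac12(v-b)^2-F^\omega(x,t)
\]
(see \cite{BeK,EKMS,IK}). Here $b$ is the mean velocity. The potential $F^\omega$ is smooth in space, and in time it is either a white noise or a sequence of independent kicks.

E, Khanin, Mazel and Sinai \cite{EKMS} proved that for non-degenerate white forcing the global minimizer is hyperbolic. Boritchev and Khanin \cite{BoK} found a simpler approach, valid for both kinds of forcing under a mild separation property. They consider the set $\Omega_{s,t}$ of positions occupied at time $s$ by minimizers which extend up to time $t$. Their main theorem says that the expected diameter of this set is exponentially small in $t-s$; for the passage to hyperbolicity they refer to \cite{EKMS}. The theorem was later used in \cite{Bor} to study convergence to the stationary measure. For kicked forcing in any dimension, hyperbolicity was obtained by Khanin and Zhang \cite{KZ} using Green bundles, under stronger assumptions on the law of the kicks; see also \cite{IKZ}. The proof in \cite{BoK} is the simplest earlier proof of the shrinking estimate known to us.

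The purpose of this paper is to prove the same theorem with much less work. We keep the central idea of \cite{BoK}: the noise can drive all minimizers through any one of three disjoint arcs, and one of the three avoids any two given points. We make three changes.

\begin{enumerate}
\item \emph{One kick is enough.} In \cite{BoK} minimizers are driven through an arc by a long train of kicks, placed at near-return times of the rotation by $b$, and this takes two successive comparison arguments. We use a single kick between two long quiet periods. A detour to the maximum point of the kick then costs almost nothing, so every minimizer must collect almost the maximal value.

\item \emph{The two models have the same action} when it is written in terms of the time primitive of the force. The effect of the remaining noise is absorbed in the kinetic energy by the inequality $xy\le (x^2+y^2)/2$. Thus Lemma~\ref{gate} below replaces the four Lemmas 3.1--3.4 of \cite{BoK}, including all the white force estimates.

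\item \emph{The diameter need not be tracked.} In \cite{BoK} it is halved repeatedly by following the largest gap of $\Omega_{s,t}$ along the flow of shocks. We cut the circle into two fixed arcs, show that $\Omega_{s,t}$ meets both with exponentially small probability, and integrate over the cut.
\end{enumerate}

Several other ingredients are borrowed. The integrated form of the white force action and the cheap reconnection of curves during quiet periods appear in \cite[(2.1) and Lemma 3.3]{EKMS}. Our main lemma is a form of the collision lemma of \cite[Section 5]{EKMS}, by which two given points fall into the same shock with probability bounded from below. The non-crossing property of minimizers is classical. We prove what we need of these facts.

\section{Assumptions and main results}

Let $F^1,\dots,F^K$ be smooth functions on $S^1$, and let $V$ be their linear span. We describe the forcing by its time primitive $G(t)=G(\cdot,t)\in V$, with $G(0)=0$. One of the following two assumptions is in force throughout.

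\begin{assu}[kicked case]\label{kick}
The kicks $F(j)$, $j\in\Z$, are independent $V$-valued random variables with a common law $\nu$ such that $0\in\Supp\nu$, and
\[
G(t)-G(s)=\sum_{s\le j<t}F(j),\qquad s\le t.
\]
A potential is called \emph{admissible} if it belongs to $\Supp\nu$.
\end{assu}

\begin{assu}[white force case]\label{white}
We have $G(t)=\sum_k W_k(t)F^k$, where the $W_k$ are independent two-sided Wiener processes. Every potential in $V$ is called \emph{admissible}.
\end{assu}

The condition $0\in\Supp\nu$ is also a standing hypothesis of \cite{BoK} (Assumption 2.1(ii) and Remark 2.1 there), and is used in the proof given there. Remark~\ref{zero} shows that it cannot be omitted. The non-degeneracy hypothesis is the following \emph{separation property}.

\begin{prop}\label{sep}
There are pairwise disjoint open arcs $J_1,J_2,J_3$, admissible potentials $\tilde F_1,\tilde F_2,\tilde F_3$ and a number $\alpha>0$ such that
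\begin{equation}\label{gap}
\tilde F_i\le\max\tilde F_i-3\alpha\quad\text{outside }J_i,\qquad i=1,2,3.
\end{equation}
\end{prop}

The separation property of \cite{BoK} implies this one, with $3\alpha=\alpha_0$ in the notation of that paper. It holds, for instance, when $x\mapsto(F^1(x),\dots,F^K(x))$ is an embedding and, in the kicked case, the coefficient vector of a kick has a density \cite[Lemma 2.1]{BoK}. We do not use this sufficient condition.

\begin{defi}
Fix $b\in\R$. The action of an absolutely continuous curve $\gamma:[s,t]\to S^1$ is
\begin{equation}\label{action}
A(\gamma)=\int_s^t\Big(\tfrac12(\dot\gamma-b)^2+\dot\gamma\,G_x(\gamma,\tau)\Big)d\tau
+G(\gamma(s),s)-G(\gamma(t),t).
\end{equation}
The curve is a \emph{minimizer} if its action is least among curves with the same two endpoints in $S^1$. For a continuous $\psi:S^1\to\R$, it is a \emph{$\psi$-minimizer} if $\psi(\gamma(s))+A(\gamma)$ is least among curves with the same endpoint at time $t$.
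\end{defi}

In both models (\ref{action}) is the action used in \cite{BoK}. In the kicked case, $\tau\mapsto G(\gamma(\tau),\tau)$ has derivative $\dot\gamma\,G_x$ between integers and jumps by $F(j)(\gamma(j))$ just after time $j$. Hence the terms containing $G$ add up to $-\sum_{s\le j<t}F(j)(\gamma(j))$. In the white force case, the formula of \cite{BoK} is obtained by substituting
\[
G(\gamma(t),t)=G(\gamma(s),t)+\int_s^t\dot\gamma(\tau)\,G_x(\gamma(\tau),t)\,d\tau .
\]

The action is additive in time. Therefore a $\psi$-minimizer restricts to a minimizer on every subinterval, and to a $\psi$-minimizer on every initial subinterval.

Let $\B_t$ be the $\sigma$-algebra generated by the increments of $G$ on $(-\infty,t]$. The increments on $[t,\infty)$ are independent of it. Fix times $r\le s$ and a continuous initial condition $\psi$ at time $r$, deterministic or $\B_s$-measurable. This includes the setting of \cite{BoK}, where $r=s-1$.

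\begin{defi}
For $t\ge s$, put
\[
\Omega_{s,t}=\{\gamma(s):\ \gamma\text{ is a $\psi$-minimizer on }[r,t]\}.
\]
Its diameter $d(\Omega_{s,t})$ is the least length of a closed arc containing it, that is, $1$ minus the length of its largest gap.
\end{defi}

By restriction of minimizers, $\Omega_{s,t}$ decreases as $t$ grows. As in \cite{BoK}, we take for granted the standard facts that minimizers exist and that the minimal action is continuous in the endpoints and measurable in the noise (see \cite{EKMS,IK}). They imply that the pairs $(\gamma(s),\gamma(t))$, for $\psi$-minimizers $\gamma$ on $[r,t]$, form a $\B_t$-measurable random compact set. This accounts for the measurability of all events below.

\begin{theo}[{\cite[Theorem 2.1]{BoK}}]\label{main}
Under the separation property, there are $\lambda,C>0$ such that
\[
\E\,d(\Omega_{s,t})\le Ce^{-\lambda(t-s)},\qquad -\infty<s\le t<\infty.
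\]
The constants depend only on the law of the forcing and on an upper bound $B$ for $|b|$. In the kicked case they can be chosen independent of $b$.
\end{theo}

\begin{cor}\label{as}
Under the separation property, for each $s$ we have almost surely
\[
\sup_{t\ge s}\ e^{\lambda(t-s)/2}\,d(\Omega_{s,t})<\infty .
\]
\end{cor}

Both statements follow from the next lemma, which is proved in Section~\ref{proof}. Identify $S^1$ with $[0,1)$. For $y\in(0,1)$, let $M_t(y)$ be the event that $\Omega_{s,t}$ meets both $[0,y)$ and $[y,1)$. This event belongs to $\B_t$ and decreases as $t$ grows.

\begin{mainlemm}
Under the separation property, there are an integer $N\ge1$ and a number $p\in(0,1)$, depending only on the law of the forcing and on $B$, such that for all $y\in(0,1)$ and all integers $t\ge s$,
\[
\Pe\big(M_{t+2N}(y)\big)\le(1-p)\,\Pe\big(M_t(y)\big).
\]
\end{mainlemm}

\begin{proof}[Proof of Theorem \ref{main}]
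The set $\Omega_{s,t}\subset[0,1)$ lies in the arc from its infimum to its supremum, and $M_t(y)$ occurs for every $y$ strictly between these two numbers. By Fubini's theorem and the main lemma,
\[
\E\,d(\Omega_{s,t})\le\int_0^1\Pe\big(M_t(y)\big)\,dy\le(1-p)^n,
\qquad n=\Big\lfloor\frac{t-\lceil s\rceil}{2N}\Big\rfloor ,
\]
the last bound being trivial if $n\le 0$. Since $n\ge(t-s)/(2N)-2$, we can take $\lambda=-\ln(1-p)/(2N)$ and $C=(1-p)^{-2}$.

In the kicked case the substitution $(b,\gamma(\tau))\mapsto(b+1,\gamma(\tau)+\tau)$ preserves the action and only rotates $\psi$ and $\Omega_{s,t}$. Hence the constants for $B=1$ serve for all $b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{as}]
The sum $\sum_{n\ge0}e^{\lambda n/2}d(\Omega_{s,s+n})$ has finite expectation. By monotonicity of $\Omega_{s,t}$, the supremum is at most $e^{\lambda/2}$ times this sum.
\end{proof}

\begin{rmq}\label{zero}
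Without the condition $0\in\Supp\nu$ the theorem is false, even for kicks with a density. Let $F^1,F^2,F^3$ be bumps with values in $[0,1]$, disjoint supports in $U=(0.2,0.3)$, and one maximum point each. Let $F^4\le0$ vanish on $[0,1/2]$ and equal $-1$ on $U'=[0.6,0.9]$. Take the coefficients of the kicks uniformly distributed in $[0,1/200]^3\times[1,2]$. The potentials $F^i/200+F^4$ give the separation property, also in the form stated in \cite{BoK}.

Let $b=1/2$, $\psi=0$ and $r,s,t\in\Z$, and consider a curve ending at $0$ or $1/2$. The kick at time $j$ lowers its action only if $\gamma(j)\in U$, and then by at most $1/200$. In that case either $\gamma(j+1)\in U'$, so that $j+1<t$ and the next kick costs at least $1$, or the kinetic term on $[j,j+1]$ is at least $1/200$. So the action is nonnegative. The lines of slope $1/2$ ending at $0$ and $1/2$ have zero action, and hence $\{0,1/2\}\subset\Omega_{s,t}$ for all such $t$.
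\end{rmq}

\section{Proof of the main lemma}\label{proof}

We first recall why minimizers keep their order.

\begin{lemm}\label{order}
Let $u>s$, and let $\gamma_1,\gamma_2:[r,u]\to\R$ be lifts of $\psi$-minimizers. If $\gamma_1(s)<\gamma_2(s)$, then $\gamma_1(u)\le\gamma_2(u)$.
\end{lemm}

\begin{proof}
A minimizer $\gamma$ has finite action, so $\dot\gamma\in L^2$. The vanishing of the first variation of (\ref{action}) says that $\xi=\dot\gamma+G_x(\gamma,\tau)$ has weak derivative $\dot\gamma\,G_{xx}(\gamma,\tau)$. Thus $(\gamma,\xi)$ is an absolutely continuous solution of
\[
\dot\gamma=\xi-G_x(\gamma,\tau),\qquad
\dot\xi=\big(\xi-G_x(\gamma,\tau)\big)\,G_{xx}(\gamma,\tau).
\]
The right-hand side is locally Lipschitz in $(\gamma,\xi)$, uniformly in $\tau\in[r,u]$. By Gronwall's inequality, two lifted minimizers which agree on an interval of positive length agree on $[r,u]$.

If $\gamma_1(u)>\gamma_2(u)$, the curves meet at some time $\sigma\in(s,u)$. Their restrictions to $[r,\sigma]$ are $\psi$-minimizers with the same endpoint, so they give the same value to $\psi+A$. Hence the curve which follows $\gamma_1$ up to $\sigma$ and $\gamma_2$ afterwards is also a $\psi$-minimizer. It agrees with $\gamma_2$ on $[\sigma,u]$ but not at time $s$, a contradiction.
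\end{proof}

\subsection{The probabilistic argument}

Fix $y\in(0,1)$ and write $M_t=M_t(y)$. Call a $\psi$-minimizer \emph{red} if $\gamma(s)\in[0,y)$, and \emph{blue} otherwise. Then $M_t$ is the event that both colours occur among the $\psi$-minimizers on $[r,t]$.

Fix an integer $N\ge1/\alpha$. Given an integer $t\ge s$, put $u=t+N$. For $f\in V$ let
\[
q(f)=\|f'\|_\infty^2+2B\|f'\|_\infty .
\]
The following events describe a quiet period before $u$, and a kick $\tilde F_i$ at $u$ followed by a quiet period:
\begin{align*}
E_0&=\Big\{\int_{u-N}^{u}q\big(G(\tau)-G(u)\big)\,d\tau<\alpha\Big\},\\
E_i&=\Big\{\int_{u}^{u+N}q\big(G(\tau)-G(u)-\tilde F_i\big)\,d\tau<\alpha\Big\},\qquad i=1,2,3.
\end{align*}
The event $E_0$ belongs to $\B_u$ and is independent of $\B_t$. Each of $E_1,E_2,E_3$ is independent of $\B_u$.

The probabilities of these events do not depend on $t$, and they are positive. In the kicked case, the integrals are continuous functions of finitely many kicks. They vanish when $F(u)=\tilde F_i$ and the other kicks are $0$, and this point lies in the support of the joint law. In the white force case, we use the fact that Wiener measure charges every nonempty uniformly open set of continuous paths $[0,N]\to\R^K$ starting at $0$. The event $E_0$ is an open condition on $W(u-\cdot)-W(u)$, satisfied by the zero path. The event $E_i$ is an open condition on $W(u+\cdot)-W(u)$, satisfied by a path which moves linearly to a coefficient vector of $\tilde F_i$ in a short enough time and then stays there.

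Choose $p\in(0,1)$ with $p\le\Pe(E_0)\min_{1\le i\le3}\Pe(E_i)$.

By Lemma~\ref{arc} below, there is an index $i$ such that all $\psi$-minimizers on $[r,u]$ ending in $J_i$ have the same colour. Let $I$ be the least such index; it is $\B_u$-measurable. By Lemma~\ref{gate}, on $E_0\cap E_I$ every $\psi$-minimizer on $[r,u+N]$ lies in $J_I$ at time $u$. Restricting these curves to $[r,u]$, we see that they all have the same colour, so $M_{t+2N}$ does not occur. Since $M_{t+2N}\subset M_t$, independence gives
\begin{align*}
\Pe(M_t)-\Pe(M_{t+2N})&\ge\Pe(M_t\cap E_0\cap E_I)\\
&=\sum_{i=1}^3\Pe\big(M_t\cap E_0\cap\{I=i\}\big)\,\Pe(E_i)\ \ge\ p\,\Pe(M_t).
\end{align*}
This is the assertion of the main lemma. \qed

\subsection{Two deterministic lemmas}

\begin{lemm}\label{arc}
For some $i\in\{1,2,3\}$, the arc $J_i$ does not contain endpoints $\gamma(u)$ of $\psi$-minimizers on $[r,u]$ of both colours.
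\end{lemm}

\begin{proof}
We may assume that both colours occur. Lift each $\psi$-minimizer so that $\gamma(s)\in[0,1)$. If $\gamma_1$ is red and $\gamma_2$ is blue, then $\gamma_1(s)<\gamma_2(s)<\gamma_1(s)+1$, and Lemma~\ref{order} gives
\[
\gamma_1(u)\le\gamma_2(u)\le\gamma_1(u)+1 .
\]
Let $w$ and $z$ be the infimum and the supremum of the red endpoints. Then the red endpoints lie in $[w,z]$ and the blue ones in $[z,w+1]$. One of the three disjoint arcs $J_i$ contains neither $w$ nor $z$ modulo $1$. Being connected, it lies in the projection of $(w,z)$, which contains no blue endpoint, or in that of $(z,w+1)$, which contains no red one.
\end{proof}

\begin{lemm}\label{gate}
Let $i\in\{1,2,3\}$. On $E_0\cap E_i$, every minimizer $\gamma$ on $[u-N,u+N]$ satisfies $\gamma(u)\in J_i$.
\end{lemm}

\begin{proof}
All integrals are over $[u-N,u+N]$. Define $R$ and $\eta$ by
\[
G(\tau)=G(u)+\tilde F_i\,\mathbf 1_{\tau>u}+R(\tau),\qquad
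\eta=\int q(R(\tau))\,d\tau .
\]
On $E_0\cap E_i$ we have $\eta<2\alpha$. Insert this decomposition into (\ref{action}); its first two terms contribute exact derivatives. For any curve $\zeta$ with the same endpoints as $\gamma$, writing $v=\dot\zeta-b$, we get
\[
A(\zeta)=a-\tilde F_i(\zeta(u))+\int\Big(\tfrac12v^2+(v+b)R_x(\zeta,\tau)\Big)d\tau ,
\]
where $a$ does not depend on $\zeta$. Since $|(v+b)R_x|\le\frac12v^2+\frac12q(R)$, it follows that
\begin{equation}\label{two}
-\frac\eta2\ \le\ A(\zeta)-a+\tilde F_i(\zeta(u))\ \le\ \int v^2\,d\tau+\frac\eta2 .
\end{equation}

Any two points of $S^1$ can be joined in time $N$ at a constant velocity $b+v$ with $|v|\le1/(2N)$. Let $\zeta$ go in this way from $\gamma(u-N)$ to a maximum point of $\tilde F_i$, and from there to $\gamma(u+N)$. Then $\int v^2\,d\tau\le1/(2N)<\alpha$. Apply the lower bound in (\ref{two}) to $\gamma$ and the upper bound to $\zeta$. As $A(\gamma)\le A(\zeta)$, we obtain
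\[
\max\tilde F_i-\tilde F_i(\gamma(u))\le\frac1{2N}+\eta<3\alpha .
\]
By (\ref{gap}), $\gamma(u)\in J_i$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BeK}
J.~Bec, K.~Khanin, \textit{Burgers turbulence}, Phys. Rep. 447, 2007, 1--66.

\bibitem{Bor}
A.~Boritchev, \textit{Exponential convergence to the stationary measure for a class of 1D Lagrangian systems with random forcing}, arXiv:1601.01937.

\bibitem{BoK}
A.~Boritchev, K.~Khanin, \textit{On the hyperbolicity of minimizers for 1D random Lagrangian systems}, Nonlinearity 26, 2013, 65--80. Statement numbers refer to arXiv:1203.4990.

\bibitem{EKMS}
W.~E, K.~Khanin, A.~Mazel, Ya.~Sinai, \textit{Invariant measures for Burgers equation with stochastic forcing}, Ann. of Math. 151, 2000, 877--960.

\bibitem{IK}
R.~Iturriaga, K.~Khanin, \textit{Burgers turbulence and random Lagrangian systems}, Commun. Math. Phys. 232, 2003, 377--428.

\bibitem{IKZ}
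R.~Iturriaga, K.~Khanin, K.~Zhang, \textit{Exponential convergence of solutions for random Hamilton--Jacobi equations}, arXiv:1703.10218.

\bibitem{KZ}
K.~Khanin, K.~Zhang, \textit{Hyperbolicity of minimizers and regularity of viscosity solutions for a random Hamilton--Jacobi equation}, arXiv:1201.3381.

\end{thebibliography}

\end{document}
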